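\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldelta}{\underline{\delta}}
\newcommand{\prf}{\noindent{\sl Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{satz}{\bf Theorem}
\newtheorem{df}{\sc Definition}[section]
\newtheorem{cor}[df]{\sc Corollary}
\newtheorem{thr}[df]{\bf Theorem}
\newtheorem{lem}[df]{\sc Lemma}
\newtheorem{prp}[df]{\sc Proposition}

\begin{document}

\title{\sc Discrete isometry groups of symmetric spaces without an orbital growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a symmetric space of noncompact type and $\Gamma$ a discrete
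group of isometries of $X$. The critical exponent of $\Gamma$ is defined as
an upper limit, which is known to be a limit for non-elementary groups in
rank one and for Zariski dense groups in any rank. We show that the limit
need not exist in general, even if $\Gamma$ is finitely presented or a
finitely generated subgroup of $\SL_{10}(\ZZ)$. In rank two we find a group
whose critical exponent is larger than the supremum of the exponents of its
finitely generated subgroups.
\end{abstract}

\section{Introduction}

Let $X$ be a Riemannian symmetric space of noncompact type, $o\in X$ a base
point and $\Gamma$ a discrete group of isometries of $X$. The orbital counting
function $N_\Gamma(R):=\#\{\gamma\in\Gamma\;|\; d(o,\gamma o)\le R\}$ has an
upper and a lower exponential growth rate,
$$\delta(\Gamma):=\limsup_{R\to\infty}\frac{\log N_\Gamma(R)}{R}\,,\qquad
\ldelta(\Gamma):=\liminf_{R\to\infty}\frac{\log N_\Gamma(R)}{R}\,.$$
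The first one is the {\sf critical exponent} of $\Gamma$. We ask whether the
two always agree.

For cocompact groups they do, by A.~Manning's theorem on the volume entropy
(\cite{Ma}). T.~Roblin (\cite{Ro}) obtained $\ldelta=\delta$ for all
non-elementary discrete isometry groups of CAT$(-1)$ spaces, which include the
symmetric spaces of rank one. For parabolic groups in variable negative
curvature the equality may fail, because the profile of a cusp can be made to
oscillate; see the constructions of F.~Dal'Bo, M.~Peign\'e, J.-C.~Picaud and
A.~Sambusetti (\cite{DPPS}). Word metrics offer a similar freedom, as observed
by A.~Yu.~Ol'shanskii (\cite{O2}). Neither device is available in a symmetric
space, where the metric is fixed.

In higher rank, J.-F.~Quint (\cite{Q}) proved $\ldelta=\delta$ for Zariski
dense discrete groups. To our knowledge it has remained undecided whether the
equality holds for all discrete groups. We prove that it does not. Write
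$X_n:=\SL_n(\RR)/\SO(n)$, and let $\|\cdot\|$ be the Euclidean operator norm.

\begin{satz}
\begin{enumerate}
\item[(1)] There is a finitely generated group $\Gamma\subset\SL_{10}(\ZZ)$
whose action on $X_{10}$ satisfies $\ldelta(\Gamma)<\delta(\Gamma)$. For the
same group,
$$\frac{\log\#\{\gamma\in\Gamma\;|\;\|\gamma\|\le T\}}{\log T}$$
has no limit as $T\to\infty$.
\item[(2)] There is a discrete group $\Gamma\subset\SL_{329}(\RR)$, isomorphic
to the product of a free group of rank two with $\ZZ^{100}$, whose action on
$X_{329}$ satisfies $\ldelta(\Gamma)<\delta(\Gamma)$.
\end{enumerate}
\end{satz}

No attempt has been made to minimize the dimensions. The examples rest on the
following observation. Translations of Minkowski space act as parabolic
isometries of the symmetric space of $\SO(m,2)$, and among vectors of a given
Euclidean length those near the light cone move $o$ the least. A lattice in a
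spacelike subspace stays away from the light cone, but its translate by a long
timelike vector has a large spherical shell of points close to it. If the
lattice has rank at least three, this single coset contains, at one particular
radius, exponentially more orbit points than the lattice itself. We construct
groups in which such cosets occur only at a lacunary sequence of radii.

If we give up finite generation, rank two is enough, and a second classical
property fails as well. D.~Sullivan (\cite{Su}) showed that the critical
exponent of a non-elementary Kleinian group is the supremum of the exponents of
its finitely generated subgroups. In higher rank, A.~Skenderi (\cite{Sk}) proved
that $\delta$ is lower semicontinuous on the set of Zariski dense discrete
subgroups, with respect to the Chabauty topology.

\begin{satz}
Let $X$ be the symmetric space of $\SO(m,2)$, $m\ge 6$, with its metric
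normalized as in section~2. For every $\eta>0$ there is a discrete group
$\Gamma\subset\SO(m,2)$ with
$$\delta(\Gamma)\ge\sqrt{5/2}=1.58\ldots\,,\qquad
\ldelta(\Gamma)\le\frac32+\eta\,,$$
all of whose finitely generated subgroups have critical exponent at most
$\frac32+\eta$. In particular, $\delta$ is not lower semicontinuous on the
Chabauty space of discrete subgroups of $\SO(m,2)$.
\end{satz}

Each of our groups has a central subgroup of parabolic isometries with positive
critical exponent. Something of this kind is unavoidable, whatever the Zariski
closure may be. Let $\delta_f(\Gamma)$ be the supremum of $\ldelta(\Gamma')$
over the finitely generated subgroups $\Gamma'\subseteq\Gamma$.

\begin{satz}
Every discrete group $\Gamma\subset\SL_n(\RR)$ has a solvable normal subgroup
$\Lambda$ such that
$$\delta_f(\Gamma)\le\ldelta(\Gamma)\le\delta(\Gamma)\le
\delta_f(\Gamma)+2\,\delta(\Lambda)\,.$$
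\end{satz}

Theorem~3 is a complement to the examples. Its proof adapts Quint's method of
generic products (\cite{Q}); the idea of reaching general position by means of a
fixed finite set of group elements goes back to H.~Abels, G.~A.~Margulis and
G.~A.~Soifer (\cite{AMS}). For Theorem~1~(1) we need Ol'shanskii's embedding
theorem (\cite{O1}) and K.~A.~Mihailova's fibre products (\cite{Mi}). The proofs
of Theorem~1~(2) and Theorem~2 are elementary.

Section~2 contains estimates for Minkowski translations and for certain free
subgroups of $\SL_2(\ZZ)$. In section~3 we count shadows in a flag manifold and
deduce Theorem~3. The group of Theorem~2 is built in section~4, and the two
groups of Theorem~1 in section~5. The last two sections do not depend on
section~3.

\section{Parabolic isometries and free subgroups}

We begin by fixing the metric. If $g\in\SL_n(\RR)$ has singular values
$\sigma_1,\dots,\sigma_n$, and $o\in X_n$ is the point fixed by $\SO(n)$, we put
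$$\ell(g):=d(o,go)=\Big(\frac12\sum_{i=1}^n(\log\sigma_i)^2\Big)^{1/2}.$$
Thus $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. For a block
diagonal matrix, $\ell^2$ is the sum of the values of $\ell^2$ on the blocks. For
$g\in\SL_2(\RR)$ we have $\ell(g)=\log\|g\|$. The letter $C$ stands for a
positive constant whose value may change from one formula to the next.

Let $m\ge2$, and endow $\RR^m$ with its standard basis $e_1,\dots,e_m$, the
Euclidean norm $|\cdot|$ and the Lorentzian form
$$\langle v,w\rangle:=v^TJw\,,\qquad q(v):=\langle v,v\rangle\,,\qquad
J:=\diag(1,\dots,1,-1)\,.$$
We realize $\SO(m,2)$ as the subgroup of $\SL_{m+2}(\RR)$ preserving the form
$2y_0y_{m+1}+q(y_1,\dots,y_m)$. The matrix of this form is a symmetric
involution. Hence the group is stable under transposition, and its orbit through
$o$ is a totally geodesic copy of its symmetric space, to which we give the
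induced metric. By the Cartan decomposition, the singular values of
$g\in\SO(m,2)$ are $e^{\pm\kappa_1},e^{\pm\kappa_2},1,\dots,1$ with
$\kappa_1\ge\kappa_2\ge0$, so that
\begin{equation}\label{normlength}
\ell(g)^2=\kappa_1^2+\kappa_2^2\,,\qquad \log\|g\|=\kappa_1\le\ell(g)\,.
\end{equation}

\begin{df}
The {\sf translation} by $v\in\RR^m$ is the matrix
$$u(v):=\begin{pmatrix}1&-v^TJ&-q(v)/2\\ 0&I_m&v\\ 0&0&1\end{pmatrix}
\in\SO(m,2)\,.$$
\end{df}

One checks that $u(v)u(w)=u(v+w)$. If $v\in2\ZZ^m$, then $u(v)$ has integer
entries.

\begin{lem}\label{cartan}
For $g=u(v)$ we have
$$\kappa_1=\log\max\{1,|v|,|q(v)|\}+O(1)\,,\qquad
\kappa_1+\kappa_2=2\log\max\{1,|v|\}+O(1)\,,$$
where the error terms are bounded in terms of $m$.
\end{lem}
\prf Up to bounded factors, $e^{\kappa_1}$ is the largest absolute value of an
entry of $g$, and $e^{\kappa_1+\kappa_2}=\|\wedge^2g\|$ is the largest absolute
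value of a $2\times2$ minor. This gives the first formula.

The only entry of degree two in $v$ is the upper right one, and all entries
outside its row and column are constant. So every $2\times2$ minor is a
polynomial of degree at most two in $v$. On the other hand, number the rows and
columns from $0$ to $m+1$. The minors with rows $0,i$ and columns $j,m+1$, where
$1\le i,j\le m$, are the entries of $\frac12q(v)I_m-vv^TJ$. This matrix has norm
at least $|v|^2-\frac12|q(v)|\ge\frac12|v|^2$. Together with
$\kappa_1+\kappa_2\ge0$ we obtain the second formula.\qed

For $1\le d<m$ we regard $2\ZZ^d$ as a lattice in the spacelike subspace spanned
by $e_1,\dots,e_d$. The next lemma is the source of the lower bound for $\delta$
in each of our examples.

\begin{lem}\label{shell}
Let $0\le\tau\le1$ and $c\ge1$. There are at least $C^{-1}c^{\,d-1+\tau}$
vectors $x\in2\ZZ^d$ with
$$\ell\big(u(x+ce_m)\big)\le\sqrt{2+2\tau^2}\,\log c+C\,,$$
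where $C$ depends only on $m$.
\end{lem}
\prf Consider the vectors $x\in2\ZZ^d$ with $c\le|x|\le c+c^\tau+2\sqrt d$. The
cubes of side length two centered at these vectors cover the shell
$c+\sqrt d\le|y|\le c+c^\tau+\sqrt d$ in $\RR^d$, so there are at least
$C^{-1}c^{\,d-1+\tau}$ of them. For $v=x+ce_m$ we have $c\le|v|\le Cc$ and
$|q(v)|=(|x|-c)(|x|+c)\le Cc^{1+\tau}$. Lemma~\ref{cartan} yields
$$\kappa_1+\kappa_2=2\log c+O(1)\,,\qquad
0\le\kappa_1-\kappa_2\le2\tau\log c+O(1)\,,$$
and it remains to use
$2\ell^2=(\kappa_1+\kappa_2)^2+(\kappa_1-\kappa_2)^2$.\qed

For $d=3$ and $\tau=\frac12$ this provides $C^{-1}c^{5/2}$ vectors with
$\ell\le\sqrt{5/2}\,\log c+C$, which corresponds to the exponent $\sqrt{5/2}$.
By contrast, $\ell(u(x))=2\log|x|+O(1)$ for $x\in2\ZZ^3\setminus\{0\}$, so the
group $u(2\ZZ^3)$ has critical exponent $3/2$.

We now turn to free groups. Put
$$A:=\begin{pmatrix}1&1\\0&1\end{pmatrix}\,,\qquad
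B:=\begin{pmatrix}1&0\\1&1\end{pmatrix}\,.$$

\begin{lem}\label{pingpong}
Let $g$ be a product in which powers of $A$ and of $B$ alternate, with integer
exponents $n_1,\dots,n_r$ of absolute value at least two. Then
$$\prod_{j=1}^r(|n_j|-1)\le\|g\|\le\prod_{j=1}^r(|n_j|+1)\,.$$
\end{lem}
\prf The upper bound follows from $\|A^k\|=\|B^k\|\le|k|+1$. The lower bound is
the usual ping-pong argument. For $|k|\ge2$ the matrix $A^k$ maps the cone
$|y_1|\le|y_2|$ into the cone $|y_2|\le|y_1|$, and multiplies the maximum norm
of each vector in the first cone by at least $|k|-1$. The matrix $B^k$ does the
same with the two cones exchanged. Apply $g$ to $(0,1)^T$ if its last factor is
a power of $A$, and to $(1,0)^T$ otherwise.\qed

\begin{lem}\label{sparse}
For every $\eps>0$ there is an integer $K\ge32$ with the following property. Let
$k_1,k_2,\dots$ be integers with $k_1\ge K$ and $k_{i+1}\ge2k_i$. Then the
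matrices $s_i:=A^{k_i}B^{k_i}$ freely generate a group $F\subset\SL_2(\ZZ)$, and
\begin{enumerate}
\item[(1)] every reduced word $s=s_{i_1}^{\pm1}\cdots s_{i_n}^{\pm1}$ satisfies
$\|s\|\ge\prod_{j=1}^n(k_{i_j}/4)\ge2^n$,
\item[(2)] if $s'$ is a subword of consecutive letters of a reduced word $s$,
then $\|s'\|\le4\|s\|^{1+\eps}$,
\item[(3)] $\#\{s\in F\;|\;\|s\|\le T\}\le2T^\eps$ for all $T\ge1$.
\end{enumerate}
\end{lem}
\prf Write each letter of $s$ as a product of two powers of $A$ and $B$. Powers
of the same matrix become adjacent only within $s_is_j^{-1}$ or $s_i^{-1}s_j$,
where $i\ne j$. There they merge into a power whose exponent has absolute value
$|k_i-k_j|\ge\frac12\max\{k_i,k_j\}$. So $s$ is an alternating product as in
Lemma~\ref{pingpong}, and each factor to which a letter $s_i^{\pm1}$ contributes
has an exponent of absolute value at least $k_i/2$. The first powers of distinct
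letters go into distinct factors. Since $k_i/2-1\ge k_i/4$, we obtain (1), and in
particular the group is free.

Choose $K$ so large that $y+1\le(y-1)^{1+\eps}$ for $y\ge K/2$. The factors of
$s'$ are factors of $s$, except that the exponents of the first and the last one
may be up to twice as large in absolute value as those of the corresponding
factors of $s$. Hence the two inequalities of Lemma~\ref{pingpong} give (2).

Finally, $k_i\ge2^{i-1}K$, so for large $K$ we have
$2\sum_i(k_i/4)^{-\eps}\le\frac12$. Then (1) implies
$\sum_{s\in F}\|s\|^{-\eps}\le\sum_{n\ge0}2^{-n}=2$, and (3) follows.\qed

\section{Shadows and solvable normal subgroups}

Throughout this section $\Gamma\subset\SL_n(\RR)$ is an arbitrary discrete
group. Let $H$ be its Zariski closure in $\SL_n(\RR)$, $H^\circ$ the identity
component of $H$ in the usual topology, and $H_1$ the solvable radical of the
Lie group $H^\circ$. We put
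$$\Gamma_0:=\Gamma\cap H^\circ\,,\qquad\Lambda:=\Gamma\cap H_1\,,\qquad
\pi:H^\circ\to S:=H^\circ/H_1\,.$$
Then $\Lambda$ is a solvable normal subgroup of $\Gamma$. The group $\Gamma_0$
has finite index in $\Gamma$, so $\delta(\Gamma_0)=\delta(\Gamma)$, and the
Zariski closure of $\Gamma_0$ contains $H^\circ$. The connected semisimple group
$S$ is a quotient of a Levi subgroup of $H^\circ$. As the latter is linear, $S$
has finite center. The adjoint action of $H$ on the Lie algebra $\mathfrak s$ of
$S$ is given by polynomials.

\begin{lem}\label{discrete}
The group $\pi(\Gamma_0)$ is discrete in $S$.
\end{lem}
\prf Auslander's theorem (\cite[Theorem~8.24]{Ra}) states that if a discrete
subgroup of a Lie group is projected to the quotient by a closed connected
solvable normal subgroup, then the closure of its image has solvable identity
component. So the Lie algebra of $\overline{\pi(\Gamma_0)}$ is solvable. It is
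invariant under $\Gamma_0$, hence under $H^\circ$. Being a solvable ideal of
$\mathfrak s$, it vanishes.\qed

We use the standard structure theory of $S$ (see \cite[chapters~VI, VII]{Kn}).
Fix an Iwasawa decomposition $S=K\exp(\mathfrak a)N$ with closed positive chamber
$\mathfrak a^+$, so that $S=K\exp(\mathfrak a^+)K$. Let $M$ be the centralizer of
$\mathfrak a$ in $K$, $P:=M\exp(\mathfrak a)N$, $N^-$ the subgroup opposite to
$N$, and $r:=\dim\mathfrak a$. The map $y\mapsto yP$ is a homeomorphism from
$N^-$ onto an open subset $\Omega$ of the compact flag manifold
${\cal F}:=S/P$. A point $gP$ lies in $\Omega$ if and only if $\Ad(g)$ maps the
Lie algebra of $P$ to a complement of the Lie algebra of $N^-$.

\begin{lem}\label{generic}
There are a finite set $\Phi\subset\Gamma_0$ and a compact set $Q\subset N^-$
such that for all $l\in K$ and $\xi\in{\cal F}$ some $f\in\Phi$ satisfies
$l\pi(f)\xi\in QP/P$.
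\end{lem}
\prf For fixed $l$ and $\xi$, the condition $l\pi(h)\xi\in\Omega$ says that a
certain polynomial does not vanish at $h$. It holds for some $h\in H^\circ$,
hence for some $f\in\Gamma_0$. For $(l',\xi')$ in a small compact neighborhood of
$(l,\xi)$ the points $l'\pi(f)\xi'$ form a compact subset of $\Omega$. Finitely
many such neighborhoods cover $K\times{\cal F}$.\qed

For each $g\in\pi(\Gamma_0)$ we choose a decomposition $g=k_ga_gl_g$ with
$k_g,l_g\in K$ and $a_g\in\exp(\mathfrak a^+)$, and call
$${\cal O}(g):=k_ga_gQP/P\subset{\cal F}$$
the {\sf shadow} of $g$. Put
$E_R:=\{\pi(\gamma)\;|\;\gamma\in\Gamma_0,\ \ell(\gamma)\le R\}$.

\begin{lem}\label{overlap}
For $R\ge1$, a point of $\cal F$ lies in the shadows of at most $CR^r$ elements
of $E_R$, where $C$ does not depend on $R$.
\end{lem}
\prf Conjugation by $a\in\exp(\mathfrak a^+)$ does not expand the Lie algebra of
$N^-$, and conjugation by $a^{-1}$ does not expand that of $N$. Hence there are
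compact sets $Q_1,Q_2\subset\exp(\mathfrak a)N$ such that
$aQa^{-1}\subset KQ_1$ and $a^{-1}Q_1a\subset Q_2$ for all such $a$.

Let $k_0\in K$, and suppose that $k_0P=k_ga_gyP$ with $y\in Q$. Write
$a_gya_g^{-1}=k'p$ with $k'\in K$ and $p\in Q_1$. Then $k_0P=k_gk'P$, that is
$k_gk'\in k_0M$, and
$$g=k_gk'\,a_g\,(a_g^{-1}pa_g)\,y^{-1}l_g\ \in\ k_0\,a_g\,MQ_2Q^{-1}K\,.$$
If $g\in E_R$, then $\log\|\Ad(g)\|\le CR$, so $\log a_g$ lies in a ball of
radius $CR$ in $\mathfrak a$. We cover this ball by $CR^r$ unit balls. It follows
that $g$ lies in one of $CR^r$ left translates of a fixed compact subset of $S$,
these translates depending only on $k_0$ and $R$. By Lemma~\ref{discrete}, the
number of elements of $\pi(\Gamma_0)$ in such a translate is uniformly
bounded.\qed

\begin{thr}\label{radical}
We have $\delta_f(\Gamma)\le\ldelta(\Gamma)\le\delta(\Gamma)\le
\delta_f(\Gamma)+2\delta(\Lambda)$.
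\end{thr}
\prf Only the last inequality needs an argument. All the exponents are finite,
because the volume of balls in $X_n$ grows at most exponentially. Fix $R\ge1$,
put $R_0:=\max_{f\in\Phi}\ell(f)$, and let $\Gamma'$ be the group generated by
$\Phi$ and the finitely many $\gamma\in\Gamma_0$ with $\ell(\gamma)\le R$.

For $(g,\xi)\in E_R\times{\cal F}$ choose $f\in\Phi$ with
$l_g\pi(f)\xi\in QP/P$, and put
$$\Psi(g,\xi):=g\pi(f)\xi\in{\cal O}(g)\,.$$
Given the value of $\Psi$, Lemma~\ref{overlap} leaves at most $CR^r$
possibilities for $g$, and $\xi$ is then determined by $f$. So the fibres of
$\Psi$ have at most $C_1R^r$ elements, with $C_1$ independent of $R$.

Let $Z_0\subset{\cal F}$ consist of one point $\xi_0$, and define
$Z_{j+1}:=\Psi(E_R\times Z_j)$. Every point of $Z_j$ equals $\pi(\gamma)\xi_0$
for some $\gamma\in\Gamma'$ with $\ell(\gamma)\le j(R+R_0)$. Therefore
$$N_{\Gamma'}\big(j(R+R_0)\big)\ge\#Z_j\ge\Big(\frac{\#E_R}{C_1R^r}\Big)^j$$
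for all $j$. Since $N_{\Gamma'}$ is nondecreasing and
$\ldelta(\Gamma')\le\delta_f(\Gamma)$, we conclude that
$\#E_R\le C_1R^re^{\delta_f(\Gamma)(R+R_0)}$. If $\gamma,\gamma'\in\Gamma_0$ both
have $\ell\le R$ and $\pi(\gamma)=\pi(\gamma')$, then
$\gamma^{-1}\gamma'\in\Lambda$ and $\ell(\gamma^{-1}\gamma')\le2R$. Hence
$$N_{\Gamma_0}(R)\le C_1R^re^{\delta_f(\Gamma)(R+R_0)}\,N_\Lambda(2R)\,,$$
and the theorem follows as $R\to\infty$.\qed

\begin{cor}
If every solvable normal subgroup of $\Gamma$ has critical exponent zero, then
$\delta_f(\Gamma)=\ldelta(\Gamma)=\delta(\Gamma)$.
\end{cor}

\section{A discrete group in rank two}

We now prove Theorem~2. Adding an identity block embeds $\SO(6,2)$ in $\SO(m,2)$
without changing $\ell$, so we may take $m=6$. Here and in the next section we
use the lacunary sequences
\begin{equation}\label{lacunary}
r_1:=2\,,\qquad r_{j+1}:=r_j^3\,,\qquad c_j:=2^{r_j^2}\,,
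\end{equation}
for which $r_j=o(\log c_j)$ and $\log c_j=o(r_{j+1})$.

Fix $\eps>0$, and let $F=\langle s_1,s_2,\dots\rangle$ be the group of
Lemma~\ref{sparse} with $k_j:=K^{r_j}$. Split $\RR^6=\RR^3\oplus W$, where $W$ is
spanned by $e_4,e_5,e_6$ and has signature $(2,1)$. Let
$\sigma:\SL_2(\RR)\to\SO(W,q)$ be the standard homomorphism, which takes
rotations to rotations and satisfies $\|\sigma(s)\|=\|s\|^2$. For $s\in F$ put
$$\hat s:=\diag(1,I_3,\sigma(s),1)\in\SO(6,2)\,.$$
Then $\ell(\hat s)=2\log\|s\|$, and
$\hat s\,u(x+w)\,\hat s^{-1}=u(x+\sigma(s)w)$ for $x\in\RR^3$, $w\in W$.

Since $F$ is free, there is a unique map $w:F\to W$ with
$$w(ss')=w(s)+\sigma(s)w(s')\,,\qquad w(s_j)=c_je_6\,.$$
We define
$$\Gamma:=\{u(x+w(s))\,\hat s\;|\;x\in2\ZZ^3,\ s\in F\}\,.$$
This is a group isomorphic to $\ZZ^3\times F$. Looking at the middle block and
the last column of $\gamma=u(x+w(s))\hat s$ we find
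\begin{equation}\label{entries}
\|\gamma\|\ge\max\Big\{\|s\|^2,\ |x|,\ \tfrac12\big|\,|x|^2+q(w(s))\big|\Big\}\,.
\end{equation}
In particular $\Gamma$ is discrete. Let $\Gamma_j\subset\Gamma$ be the subgroup
defined by $s\in\langle s_1,\dots,s_j\rangle$.

\begin{lem}\label{fgcount}
There is a constant $C$, depending only on $\eps$, such that for all $j\ge1$ and
$T\ge1$
$$\#\{\gamma\in\Gamma_j\;|\;\|\gamma\|\le T\}\le C\,c_j^3\,T^{3/2+4\eps}\,.$$
\end{lem}
\prf Let $s=s_{i_1}^{\pm1}\cdots s_{i_n}^{\pm1}$ be a reduced word with all
indices at most $j$. As $w(s_i^{-1})=-c_i\sigma(s_i^{-1})e_6$, the cocycle
relation gives
$$w(s)=\sum_{\alpha=1}^n\pm\,c_{i_\alpha}\sigma(p_\alpha)e_6\,,$$
where each $p_\alpha$ is an initial subword of $s$. Every $p_\alpha^{-1}p_\beta$
is a subword of $s$ or the inverse of one, and inversion preserves the norm on
$\SL_2(\RR)$. So Lemma~\ref{sparse}~(2) implies
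$$|\langle\sigma(p_\alpha)e_6,\sigma(p_\beta)e_6\rangle|
=|\langle e_6,\sigma(p_\alpha^{-1}p_\beta)e_6\rangle|\le16\|s\|^{2+2\eps}\,,$$
and therefore $|q(w(s))|\le16\,n^2c_j^2\|s\|^{2+2\eps}$.

Now suppose that $\gamma=u(x+w(s))\hat s$ has norm at most $T$. By
(\ref{entries}) and Lemma~\ref{sparse}~(1) we have $\|s\|^2\le T$,
$n\le\log_2T$ and
$$|x|^2\le2T+|q(w(s))|\le C\,c_j^2\,T^{1+2\eps}\,.$$
This leaves at most $Cc_j^3T^{3/2+3\eps}$ choices for $x$, while
Lemma~\ref{sparse}~(3) leaves at most $2T^\eps$ choices for $s$.\qed

\begin{thr}\label{ranktwo}
The group $\Gamma$ satisfies $\delta(\Gamma)\ge\sqrt{5/2}$ and
$\ldelta(\Gamma)\le\frac32+4\eps$. Each finitely generated subgroup of $\Gamma$
has critical exponent at most $\frac32+4\eps$.
\end{thr}
\prf By (\ref{normlength}), $\ell(\gamma)\le R$ implies $\|\gamma\|\le e^R$.
Hence Lemma~\ref{fgcount} gives $\delta(\Gamma_j)\le\frac32+4\eps$. This proves
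the last assertion, since every finitely generated subgroup lies in some
$\Gamma_j$.

If $\gamma\in\Gamma\setminus\Gamma_j$, then
$\|\gamma\|\ge(k_{j+1}/4)^2>k_{j+1}$ by (\ref{entries}) and
Lemma~\ref{sparse}~(1). For $R_j:=\log k_{j+1}=r_{j+1}\log K$ we thus obtain
$$N_\Gamma(R_j)=N_{\Gamma_j}(R_j)\le C\,c_j^3\,e^{(3/2+4\eps)R_j}\,.$$
As $\log c_j=o(R_j)$, the bound for $\ldelta(\Gamma)$ follows.

Finally, $\Gamma$ contains $u(x+c_je_6)\hat s_j$ for every $x\in2\ZZ^3$, and
$\ell(\hat s_j)=O(r_j)=o(\log c_j)$. By Lemma~\ref{shell} with $d=3$ and
$\tau=\frac12$, at least $C^{-1}c_j^{5/2}$ of these elements satisfy
$\ell\le(\sqrt{5/2}+o(1))\log c_j$. Hence $\delta(\Gamma)\ge\sqrt{5/2}$.\qed

The discrete group $\Gamma$ is the increasing union of the groups $\Gamma_j$, so
it is their limit in the Chabauty topology. If $\eps$ is small, then
$\sup_j\delta(\Gamma_j)<\delta(\Gamma)$. This completes the proof of Theorem~2.

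\section{Finitely generated groups}

In the previous section every long timelike vector came from a new generator. We
now have to produce such vectors from finitely many generators, and still only at
a lacunary sequence of radii. We do this in two ways.

The first relies on the following theorem of Ol'shanskii (\cite{O1}), which we
state for the infinite cyclic group only. We write $|h|$ for word length with
respect to a given finite generating set.

\begin{thr}\label{embedding}
Let $\lambda:\ZZ\to\{0,1,2,\dots\}$ be a computable, even and subadditive
function which vanishes exactly at $0$. Suppose there is a constant $\alpha$ with
$\#\{n\;|\;\lambda(n)\le r\}\le\alpha^r$ for all integers $r\ge0$. Then there are
a finitely presented group $H$, an element $z\in H$ and a constant $C_0\ge1$ such
that $C_0^{-1}\lambda(n)\le|z^n|\le C_0\lambda(n)$ for all $n\in\ZZ$.
\end{thr}

We convert the distortion of $z$ into the distortion of a homomorphism. Recall
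the sequences~(\ref{lacunary}).

\begin{prp}\label{fibre}
There are a free group $F$ of finite rank, a finitely generated subgroup
$\Delta\subset F\times F$, a homomorphism $\chi:\Delta\to\ZZ$ and a constant
$C_0\ge1$ such that for every $j\ge1$
\begin{enumerate}
\item[(1)] some $(a_j,1)\in\Delta$ satisfies $\chi(a_j,1)=c_j$ and
$|a_j|\le2C_0r_j+2$,
\item[(2)] if $(a,b)\in\Delta$ and $|a|+|b|\le L<r_{j+1}/C_0$, then
$|\chi(a,b)|\le C_0L^2c_j$.
\end{enumerate}
\end{prp}
\prf Put $r_0:=c_0:=1$ and
$$\lambda(n):=\min\Big\{\sum_{i\ge0}|n_i|\,r_i\;\Big|\;
n=\sum_{i\ge0}n_ic_i,\ n_i\in\ZZ\Big\}\,,$$
where the sums are finite. This function is even and subadditive, and vanishes
only at $0$. It is computable, because $\lambda(n)\le|n|$ reduces the minimum to
a finite search. As the $r_i$ are distinct positive integers, the number of $n$
with $\lambda(n)\le r$ is at most the number of finite sequences of nonzero
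integers whose absolute values sum to at most $r$, which is $3^r$. Let $H$, $z$
and $C_0$ be given by Theorem~\ref{embedding}. Then $z$ has infinite order,
$|z^{c_j}|\le C_0r_j$, and
\begin{equation}\label{distortion}
|z^n|\le L<r_{j+1}/C_0\quad\mbox{implies}\quad|n|\le C_0Lc_j\,,
\end{equation}
since in this case a minimal representation of $n$ involves only $c_0,\dots,c_j$.

Let $\langle\zeta\rangle$ be infinite cyclic, and form the HNN extension
$$E:=\big\langle\,H\times\langle\zeta\rangle,\ t\;\big|\;
t\zeta t^{-1}=\zeta,\ tzt^{-1}=z\zeta\,\big\rangle$$
along an automorphism of $\langle z,\zeta\rangle\cong\ZZ^2$. The element $\zeta$
is central and of infinite order in $E$. Let $F$ be the free group on $t$ and the
generators of $H$, and $\varphi:F\to E$ the natural map. Define
$$\Delta:=\{(a,b)\in F\times F\;|\;\varphi(ab^{-1})\in\langle\zeta\rangle\}\,,
\qquad\varphi(ab^{-1})=:\zeta^{\chi(a,b)}\,.$$
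Since $\zeta$ is central, $\Delta$ is a group and $\chi$ a homomorphism. The
kernel of $F\to E/\langle\zeta\rangle$ is the normal closure of finitely many
words $\rho$, namely the relators of $H$ and a word for $tzt^{-1}z^{-1}$. As in
\cite{Mi}, $\Delta$ is therefore generated by the pairs $(\rho,1)$ together with
the pairs $(y,y)$, where $y$ runs through the basis of $F$.

The relation $z^{-c_j}tz^{c_j}t^{-1}=\zeta^{c_j}$ gives (1). For (2), consider a
word of length at most $L$ which represents a power of $\zeta$. If it contains
$t^{\pm1}$, then by Britton's lemma (\cite[chapter~IV]{LS}) it has a subword
$t^{\pm1}ht^{\mp1}$, where $h$ is a word in the generators of $H$ representing
some $z^n$. By (\ref{distortion}) we have $|n|\le C_0Lc_j$. Deleting these two
letters $t^{\pm1}$ multiplies the element represented by $\zeta^{\mp n}$. After
at most $L$ such steps we reach a word in the generators of $H$, which represents
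an element of $H\cap\langle\zeta\rangle=\{1\}$. Applied to $ab^{-1}$, this proves
(2).\qed

\begin{thr}\label{integral}
For every $\eps>0$ there is a finitely generated group
$\Gamma\subset\SL_{10}(\ZZ)$ such that
$M(T):=\#\{\gamma\in\Gamma\;|\;\|\gamma\|\le T\}$ satisfies
$$\ldelta(\Gamma)\le\liminf_{T\to\infty}\frac{\log M(T)}{\log T}\le\frac32+2\eps\,,
\qquad
\sqrt{5/2}\le\delta(\Gamma)\le\limsup_{T\to\infty}\frac{\log M(T)}{\log T}\,.$$
\end{thr}
\prf Take $F$, $\Delta$ and $\chi$ from Proposition~\ref{fibre}, and identify the
basis of $F$ with finitely many of the matrices $s_i$ of Lemma~\ref{sparse}. Then
$|a|\le\log_2\|a\|\le C|a|$ for $a\in F$. Using the translations of $\RR^4$, which
are $6\times6$ matrices, we put
$$\Gamma:=\big\{\diag\big(a,\,b,\,u(x+2\chi(a,b)e_4)\big)\;\big|\;
(a,b)\in\Delta,\ x\in2\ZZ^3\big\}\,.$$
This subgroup of $\SL_{10}(\ZZ)$ is isomorphic to $\Delta\times\ZZ^3$, hence
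finitely generated. Each block satisfies $\log\|\cdot\|\le\ell$, so
$N_\Gamma(R)\le M(e^R)$. This accounts for the two inequalities which compare
$N_\Gamma$ with $M$.

Put $L_j:=(r_{j+1}-1)/C_0$ and $T_j:=2^{L_j/2}$. If an element of $\Gamma$ has
norm at most $T_j$, then $|a|+|b|\le L_j$, and so
$|\chi(a,b)|\le C_0L_j^2c_j$. As $\log c_j=o(L_j)$, this is at most $T_j^{1/2}$
for large $j$. The upper right entry of the last block now shows that
$$|x|^2\le2T_j+4\chi(a,b)^2\le6T_j\,.$$
By Lemma~\ref{sparse}~(3) there are at most $4T_j^{2\eps}$ choices for $(a,b)$,
whence $M(T_j)\le CT_j^{3/2+2\eps}$.

On the other hand, $\Gamma$ contains $\diag(a_j,I_2,u(x+2c_je_4))$ for all
$x\in2\ZZ^3$, and $\ell(a_j)=O(r_j)=o(\log c_j)$. By Lemma~\ref{shell}, at least
$C^{-1}c_j^{5/2}$ of these elements have $\ell\le(\sqrt{5/2}+o(1))\log c_j$.
Hence $\delta(\Gamma)\ge\sqrt{5/2}$.\qed

For small $\eps$ this is Theorem~1~(1). In the second construction the lacunary
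sequence comes from a rotation through an angle of Liouville type, a familiar way
of producing rare cancellations. Let $\Theta$ be the set of all $\theta\in\RR$
such that $\theta/\pi$ is irrational and
\begin{equation}\label{liouville}
|1+e^{ik\theta}|<e^{-k^2}\qquad\mbox{for infinitely many integers }k\ge1\,.
\end{equation}
For given $k$ the inequality defines an open set containing the odd multiples of
$\pi/k$. By Baire's theorem, $\Theta$ is a dense $G_\delta$ subset of $\RR$.

Fix $\theta\in\Theta$, and let $F_2$ be the free group on $a$ and $b$. We define
three homomorphisms on $F_2$. The first is $\rho_1:F_2\to\SL_2(\ZZ)$, with
$\rho_1(a):=A^3$ and $\rho_1(b):=B^3A^3B^3$. The second, $\rho_2$, sends $a$ and
$b$ to the Euclidean motions $z\mapsto z+1$ and $z\mapsto e^{i\theta}z$ of
$\CC=\RR^2$, written in the usual way as matrices in $\SL_3(\RR)$. The third is
$\chi:F_2\to\ZZ$, with $\chi(a):=1$ and $\chi(b):=0$.

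Let $p(g)\in\CC$ be the translation part of $\rho_2(g)$. Up to orthogonal factors
on both sides, $\rho_2(g)$ is an elementary unipotent matrix with off-diagonal
entry $|p(g)|$, so
\begin{equation}\label{motion}
\ell(\rho_2(g))=\log\max\{1,|p(g)|\}+O(1)\,.
\end{equation}

The next lemma says that, at suitable radii, a large value of $\chi$ forces
either $\rho_1$ or $\rho_2$ to be large.

\begin{lem}\label{three}
There is a constant $C$ and there are arbitrarily large $R$ such that every
$g\in F_2$ with $\ell(\rho_1(g))\le R$ satisfies
$$|\chi(g)|\le CR^2\max\big\{|p(g)|,\ \|\rho_1(g)\|^{1/3}\big\}\,.$$
Moreover, $\rho_1$ is injective.
\end{lem}
\prf Write $g=b^{k_0}a^{m_1}b^{k_1}\cdots a^{m_r}b^{k_r}$, where $m_1,\dots,m_r$
and $k_1,\dots,k_{r-1}$ are nonzero. Put $n:=\sum_j|k_j|$ and
$n_j:=k_0+\dots+k_{j-1}$. Then
$$\chi(g)=\sum_{j=1}^rm_j\,,\qquad p(g)=\sum_{j=1}^rm_je^{in_j\theta}\,.$$
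The matrix $\rho_1(g)$ is an alternating product of powers of $A$ and $B$ with
exponents of absolute value at least three. Among its factors are the $A^{3m_j}$
and one $A^{\pm3}$ for each letter $b^{\pm1}$. Lemma~\ref{pingpong} gives
$$\|\rho_1(g)\|\ge2^{n+r}\prod_{j=1}^r|m_j|\,.$$
So $\rho_1$ is injective, and $\ell(\rho_1(g))\le R$ implies $n+r\le2R$.
Furthermore, at most two of the $|m_j|$ exceed $\mu:=\|\rho_1(g)\|^{1/3}$. Let
$\chi'$ and $p'$ be the parts of the two sums above which come from these
indices. Then $|\chi(g)-\chi'|\le2R\mu$ and $|p(g)-p'|\le2R\mu$.

Since $\theta/\pi$ is irrational, there are reduced fractions with arbitrarily
large denominator $\nu$ within $\nu^{-2}$ of it. Take $R:=\nu/4$. For
$1\le|k|\le2R$ the distance from $k\theta/\pi$ to $\ZZ$ is at least $1/(2\nu)$,
so $|\sin k\theta|\ge1/\nu$.

We claim that $|\chi'|\le2\nu|p'|$. If the sums have at most one term, or two
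terms with the same $n_j$, then $|\chi'|=|p'|$. Otherwise $\chi'=m'+m''$ and
$|p'|=|m'+m''e^{ik\theta}|$ with $1\le|k|\le n\le2R$. Taking imaginary parts,
before and after multiplication by $e^{-ik\theta}$, we get
$$|p'|\ge\max\{|m'|,|m''|\}\,|\sin k\theta|\ge\frac{|\chi'|}{2\nu}\,.$$
This proves the claim. We conclude that
$|\chi(g)|\le8R\,(|p(g)|+2R\mu)+2R\mu$.\qed

We now use the translations of $\RR^{101}$, which are $103\times103$ matrices.
For $g\in F_2$ and $x\in2\ZZ^{100}$ let $\gamma(g,x)$ be the block diagonal matrix
made of one copy of $\rho_1(g)$, six copies of $\rho_2(g)$ and three copies of
$u(x+2\chi(g)e_{101})$. Its size is $2+18+309=329$. If $\ell_1,\ell_2,\ell_3$ are
the values of $\ell$ on the three kinds of blocks, then
\begin{equation}\label{weights}
\ell(\gamma(g,x))^2=\ell_1^2+6\,\ell_2^2+3\,\ell_3^2\,.
\end{equation}
The matrices $\gamma(g,x)$ form a group $\Gamma_\theta\cong F_2\times\ZZ^{100}$.
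It is discrete, because $\rho_1$ embeds $F_2$ in $\SL_2(\ZZ)$ and the coordinates
of $x$ are entries of $\gamma(g,x)$.

\begin{thr}\label{presented}
For every $\theta\in\Theta$ we have
$$\ldelta(\Gamma_\theta)\le2+\frac{100}{\sqrt{12}}<31<\frac{99}{\sqrt{10}}
\le\delta(\Gamma_\theta)\,.$$
\end{thr}
\prf Let $k$ satisfy the inequality in (\ref{liouville}), and put
$M:=\lfloor e^{k^2}\rfloor$ and $g:=a^Mb^ka^M$. Then $\chi(g)=2M$ and
$|p(g)|=M|1+e^{ik\theta}|\le1$. Thus $\ell_1\le2\log M+O(k)$ and $\ell_2=O(1)$.
By Lemma~\ref{shell} with $\tau=0$ and $c=4M$, there are at least $C^{-1}M^{99}$
vectors $x$ for which $\ell_3\le\sqrt2\log M+O(1)$. For these,
(\ref{weights}) gives $\ell(\gamma(g,x))\le(\sqrt{10}+o(1))\log M$ as
$k\to\infty$. Hence $\delta(\Gamma_\theta)\ge99/\sqrt{10}$.

Now let $R$ be one of the large radii of Lemma~\ref{three}, and suppose that
$\ell(\gamma(g,x))\le R$ with $x\ne0$. Put $h:=\log|x|$. We claim that
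\begin{equation}\label{claim}
h\le\frac{R}{\sqrt{12}}+O(\log R)\,.
\end{equation}
If $|x|\ge4|\chi(g)|$, then $q(x+2\chi(g)e_{101})\ge\frac34|x|^2$. So
$\ell_3\ge2h-O(1)$ by Lemma~\ref{cartan}, and (\ref{claim}) follows from
$\sqrt3\,\ell_3\le R$.

Assume instead that $|\chi(g)|>|x|/4$. Lemma~\ref{cartan} still gives
$\ell_3\ge(\kappa_1+\kappa_2)/\sqrt2\ge\sqrt2\,h-O(1)$. Combining this with
Lemma~\ref{three} and (\ref{motion}), we find a constant $C$ such that
$h':=h-C\log R$ satisfies
$$\ell_3\ge\sqrt2\,h'\qquad\mbox{and}\qquad\max\{\ell_2,\ \ell_1/3\}\ge h'\,.$$
If $h'\le0$, then (\ref{claim}) is clear. Otherwise (\ref{weights}) yields
$R^2\ge(6+6)h'^2$ or $R^2\ge(9+6)h'^2$, and (\ref{claim}) holds in both cases.

By (\ref{claim}) there are at most $R^{C}e^{100R/\sqrt{12}}$ choices for $x$. A
matrix $s\in\SL_2(\ZZ)$ moves the point $i$ of the hyperbolic plane of curvature
$-1$ by $2\log\|s\|$, so a comparison of areas leaves at most $Ce^{2R}$ choices
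for $g$. Therefore $\ldelta(\Gamma_\theta)\le2+100/\sqrt{12}$.\qed

This proves Theorem~1~(2). Our finitely generated examples live in spaces of rank
larger than two, and we do not know whether a finitely generated discrete
subgroup of $\SO(m,2)$ can have $\ldelta<\delta$.

\end{document}
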